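# Asymmetry Helps Down to the Threshold: Bernstein-Type Bounds for Asymmetrically Perturbed Low-Rank Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the leading eigenvalues and eigenvectors of $M=M^\star+H$, where $M^\star$ is symmetric and $H$ has independent centered entries with variances at most $\sigma^2$ and magnitudes at most $B$. When $M^\star$ has rank one, we show that the error of any linear form of the eigenvector satisfies, up to a constant, the Bernstein bound of its first-order term. No incoherence is assumed. It suffices that $|\lambda^\star|\ge\sqrt{\rho(S)}+\epsilon\sigma\sqrt n+C_\epsilon B$, where $\rho(S)$ is the spectral radius of the matrix of variances. This reaches the phase transition and covers matrix completion with boundedly many samples per row. For rank $r$, the eigenvalue error is of order $\sigma\sqrt{r+\log n}$ plus a term involving $B$, with no dependence on the condition number or on eigen-gaps. These results strengthen the main theorem of Chen, Cheng and Fan and settle conjectures of Yan and Levin.

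## 1 Introduction

Suppose that a symmetric low-rank matrix $M^\star\in\mathbb R^{n\times n}$ is observed through
$$M=M^\star+H,$$
where the entries of $H$ are independent. Chen, Cheng and Fan [CCF] showed that the eigenvalues of the asymmetric matrix $M$ are then nearly unbiased, even under unknown heteroscedasticity. Their main result [CCF, Theorem 3] concerns $M^\star=\lambda^\star u^\star u^{\star\top}$ with $\mu=n\|u^\star\|_\infty^2$. If $\max\{\sigma\sqrt{n\log n},B\log n\}\le c|\lambda^\star|$, the leading eigenpair $(\lambda,u)$ of $M$ obeys, for a fixed unit vector $a$ and with high probability,
$$\Big|a^\top\Big(u-\frac{\lambda^\star}{\lambda}(u^{\star\top}u)u^\star\Big)\Big|\lesssim\frac{\max\{\sigma\sqrt{n\log n},\,B\log n\}}{|\lambda^\star|}\sqrt{\frac\mu n}.\tag{1}$$

The first-order term of this error is $a^\top Hu^\star/\lambda^\star$, a sum of independent variables. The natural target is therefore Bernstein's inequality for that sum, valid as soon as $\lambda^\star$ separates from the spectrum of the noise. We prove the following.

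1. In rank one, the numerator $\max\{\cdot\}\sqrt{\mu/n}$ in (1) can be replaced by $\sigma\sqrt t+B\|a\|_\infty\|u^\star\|_\infty t$, at confidence level about $1-e^{-t}$.
2. Both logarithms disappear from the hypothesis, and its leading constant becomes sharp. This includes the regime $\|H\|\asymp\|M^\star\|$ left open in [CCF].
3. In rank $r$, the eigenvalue error grows like $\sqrt r$, as [CCF] asked, and the leading invariant subspace is controlled in every fixed direction.

## 2 Problem formulation

### 2.1 Models and assumptions

Write $M^\star=U^\star\Sigma^\star U^{\star\top}$, where $U^\star\in\mathbb R^{n\times r}$ has orthonormal columns and $\Sigma^\star=\mathrm{diag}(\lambda_1^\star,\dots,\lambda_r^\star)$. Set
$$\lambda^\star_{\min}=\min_l|\lambda_l^\star|>0,\qquad \mu=\frac nr\|U^\star\|_{2,\infty}^2 .$$
This $\mu$ is at most the incoherence parameter of [CCF], and the two agree when $r=1$. Let $\lambda_1,\dots,\lambda_r$ be the eigenvalues of $M$ of largest modulus, with unit eigenvectors $u_1,\dots,u_r$.

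**Assumption 1.** The entries of $H$ are independent, with $\mathbb EH_{ij}=0$, $S_{ij}:=\mathbb EH_{ij}^2\le\sigma^2$ and $|H_{ij}|\le B$.

**Remark 1.** As in [CCF], one may also allow symmetrically distributed entries with $\mathbb P(|H_{ij}|>B)=O(n^{-12})$. Truncation preserves the mean, does not increase $\rho(S)$, and adds $O(n^{-10})$ to each failure probability.

### 2.2 Notation

We write $\rho(\cdot)$ for the spectral radius, $\|\cdot\|$ for the spectral norm, and $\|\cdot\|_{2,\infty}$ for the largest row norm. Note that $\rho(S)\le n\sigma^2$. For a random scalar or matrix, $\|X\|_{L^k}=(\mathbb E\|X\|^k)^{1/k}$.

Throughout, Assumption 1 holds, $\epsilon\in(0,1)$ is fixed, and $n\ge n_0(\epsilon)$. The constants $C_\epsilon$, and those hidden in $\lesssim$ and $O(\cdot)$, depend only on $\epsilon$. The letter $c$ denotes universal constants.

## 3 Preliminaries

The Neumann expansion in [CCF] requires $\|H\|<|\lambda_l|$, which fails near the threshold. The following deterministic substitute uses only the spectral radius of $H$. It is proved in Appendix A.

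**Lemma 1.** Let $0<\gamma<1/3$ and $0<\vartheta\le(1-3\gamma)\lambda^\star_{\min}$. Suppose that $\rho(H)\le\vartheta$ and
$$\|U^{\star\top}H^sU^\star\|\le\mathcal E\vartheta^{s-1}\quad(s\ge1),\qquad\text{where }\mathcal E\le\gamma^2\lambda^\star_{\min}.$$
Then exactly $r$ eigenvalues of $M$ have modulus above $(1-2\gamma)\lambda^\star_{\min}$. They are the eigenvalues of a real $r\times r$ matrix $\bar\Sigma$, and for some $\bar U\in\mathbb R^{n\times r}$,
$$M\bar U=\bar U\bar\Sigma,\qquad U^{\star\top}\bar U=I,\qquad\|\bar\Sigma-\Sigma^\star\|\le\mathcal E/\gamma .$$
If also $\|a^\top H^sU^\star\|\le\mathcal E_a\vartheta^{s-1}$ for all $s\ge1$, then
$$\Big|a^\top\Big(u_l-\frac{M^\star u_l}{\lambda_l}\Big)\Big|\le\frac{\mathcal E_a\|U^{\star\top}u_l\|}{\gamma\lambda^\star_{\min}},\qquad\|a^\top(\bar U-U^\star)\|\le\frac{\mathcal E_a+\mathcal E\|a^\top U^\star\|}{\gamma\lambda^\star_{\min}}.$$

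## 4 Perturbation analysis in rank one

### 4.1 Main results

**Theorem 1 (master bound).** Let $M^\star=\lambda^\star u^\star u^{\star\top}$. There is a constant $C_\epsilon$ with the following property. Suppose that
$$|\lambda^\star|\ge\sqrt{\rho(S)}+\epsilon\sigma\sqrt n+C_\epsilon B.\tag{2}$$
Fix a unit vector $a$ and $1\le t\le30\log n$. With probability at least $1-e^{-t}-O(n^{-30})$, the leading eigenvalue $\lambda$ is real and simple, $|\lambda|\asymp|\lambda^\star|$, $u^{\star\top}u\ne0$, and
$$\Big|a^\top\Big(u-\frac{\lambda^\star}{\lambda}(u^{\star\top}u)u^\star\Big)\Big|\lesssim|u^{\star\top}u|\;\frac{\sigma\sqrt t+B\|a\|_\infty\|u^\star\|_\infty\,t}{|\lambda^\star|}.\tag{3}$$

For large $n$, condition (2) is weaker than the hypothesis of (1). With $t\asymp\log n$, the bound (3) gains a factor $\sqrt\mu$ in the variance term and a factor $1/\|a\|_\infty$ in the other term.

**Corollary 1 (eigenvalue and entrywise errors).** Under (2), with probability at least $1-e^{-t}-O(n^{-30})$,
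$$|\lambda-\lambda^\star|\lesssim\sigma\sqrt t+B\mu t/n .$$
Moreover, with probability $1-O(n^{-20})$,
$$\Big\|\frac{u}{u^{\star\top}u}-u^\star\Big\|_\infty\lesssim\frac{\sigma\sqrt{\log n}+B\sqrt{\mu/n}\,\log n}{|\lambda^\star|}.$$

*Proof.* The choice $a=u^\star$ in (3) bounds $|1-\lambda^\star/\lambda|$, which gives the first claim. Combine this with (3) for $a=e_1,\dots,e_n$ and $t=30\log n$ to get the second. ∎

**Comparison with coherence-free bounds.** The closest improvement of (1) is due to Yan and Levin [YL]. They assume symmetrically distributed entries with $B\ll\sigma\sqrt{n/\log^3n}$, and bound $|a^\top H^sb|$ for $2\le s\le20\log n$ by
$$c^s\log^2n\,\max\big\{n^{-1/2}(\sigma^2n\log^3n)^{s/2},\ (B\log^3n)^s\|a\|_\infty\|b\|_\infty\big\}.$$
This removes $\mu$ from the variance term, but summing the series requires $|\lambda^\star|\gtrsim\sigma\sqrt{n\log^3n}+B\log^3n$. They conjectured that the additional logarithms and the symmetry assumption are unnecessary. Theorem 1 and Proposition 1 below confirm both conjectures.

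**Comparison with asymptotic results.** Convergence of outliers down to the phase transition is known for i.i.d. noise [Tao], including sparse and heavy-tailed versions [Han]. It is also known for related fixed-rank models with variance profiles [BCLL, BCLQ]. Our contribution is the Bernstein-type error bound, uniform over Assumption 1 and over all signal directions.

**Lower bounds.** Two examples show what cannot be improved.

- Let $a$ and $u^\star$ have disjoint supports, and let $H$ be supported on $\mathrm{supp}(a)\times\mathrm{supp}(u^\star)$. Then $u\propto u^\star+Hu^\star/\lambda^\star$. In this case (3) is precisely Bernstein's inequality for $a^\top Hu^\star$, up to constants.
- Let $u^\star=e_1$, and let the first row and column of $H$ vanish. Then $\lambda^\star$ is the leading eigenvalue only if $|\lambda^\star|\ge\rho(H)$. For Gaussian entries with comparable variances, $\rho(H)=(1+o(1))\sqrt{\rho(S)}$ [AEK], so the first term in (2) has the right constant. If instead the only noise is $H_{22}$, equal to $\pm B$ with total probability $\sigma^2/B^2$, then $\rho(H)=B$ with that probability. So a term of order $B$ is needed as well.

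### 4.2 Application to matrix completion

Let each $M_{ij}$ independently equal $M^\star_{ij}/p$ with probability $p$, and $0$ otherwise. We may take $\sigma=|\lambda^\star|\mu/(n\sqrt p)$ and $B=|\lambda^\star|\mu/(np)$. Hence $np\ge c\mu^2$, for a large enough $c$, gives
$$\frac{|\lambda-\lambda^\star|}{|\lambda^\star|}\lesssim\frac{\mu}{\sqrt n}\sqrt{\frac t{np}} .$$
The result of [CCF] needs $np\gtrsim\mu^2\log n$. For bounded $np$, Bordenave, Coste and Nadakuditi [BCN] found an explicit detection threshold, which is more precise than our unspecified constant. Their error bound [BCN, Theorem 1] is no better than $n^{-1/16}$ in rank one, whereas ours is of order $n^{-1/2}$.

### 4.3 Proof outline of Theorem 1

Like [CCF], we expand moments of $a^\top H^sb$ into walks. The logarithms there come from counting all ways of matching the steps of the walks. Most matchings create cycles, and each cycle costs a power of $n$. We keep that saving, as in the spectral radius estimates of [BBK], and also track where the walks begin and end.

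**Lemma 2 (moments).** Fix $K\ge1$. There are $C_0,C$ depending only on $(\epsilon,K)$ such that the following holds for large $n$. Suppose that $0<\sigma\le B$ and
$$\sqrt{\rho(S)}+\epsilon\sigma\sqrt n+C_0B=1.\tag{4}$$
For unit vectors $a,b$, any $s\ge1$ and any even $k\ge2$ with $sk\le K\log n$:

- (a) $\|a^\top H^sb\|_{L^k}\le Cs^2\big(\sigma\sqrt k+B\|a\|_\infty\|b\|_\infty k\big)$.
- (b) $\|a^\top H^sb\|_{L^k}\le C(B+n^{-1/20})$.
- (c) $\|H^s\|_{L^k}\le n^{1/k}\log^cn$. If $B\le\log^{-10}n$, then also $\|H^s\|_{L^k}\le Cs^2n^{1/k}$.

The proof is in Appendix B. Appendix D converts it into the following statement.

**Proposition 1.** Let $\vartheta=\sqrt{\rho(S)}+\epsilon\sigma\sqrt n+C'_\epsilon B$, with $C'_\epsilon$ large enough. Fix unit vectors $a,b$ and $1\le t\le30\log n$. With probability at least $1-e^{-t}-O(n^{-30})$, we have $\rho(H)\le\vartheta$ and, for all $s\ge1$,
$$|a^\top H^sb|\lesssim\vartheta^{s-1}\min\big\{\sigma\sqrt t+B\|a\|_\infty\|b\|_\infty t,\ \ B+n^{-1/20}\vartheta\big\}.$$

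*Proof of Theorem 1.* Use Proposition 1 with $\epsilon/4$ in place of $\epsilon$. If $C_\epsilon$ is large, (2) gives $|\lambda^\star|\ge(1+\epsilon/4)\vartheta$. Hence $\vartheta\le(1-3\gamma)|\lambda^\star|$ for $\gamma=\epsilon/15$.

First apply the proposition to $(u^\star,u^\star)$ with $t=30\log n$, using the second entry of the minimum. This gives $\mathcal E\lesssim B+n^{-1/20}\vartheta$, so $\mathcal E\le\gamma^2|\lambda^\star|$ once $C_\epsilon$ and $n$ are large. Then apply it to $(a,u^\star)$, using the first entry as $\mathcal E_a$. Lemma 1 gives all the claims. ∎

## 5 Extension to rank $r$

### 5.1 Eigenvalue and eigenspace perturbation

Set $\ell_n=\log n$ if $r\le\log n$, and $\ell_n=\log^cn$ otherwise, for a sufficiently large universal $c$. Define
$$\mathcal E=\sigma\sqrt{r+\log n}+B\frac{\mu r}{n}\ell_n,\qquad\mathcal E_a=\sigma\sqrt{r+\log n}+B\max\Big\{\|a\|_\infty,\sqrt{\tfrac rn}\Big\}\sqrt{\tfrac{\mu r}n}\,\ell_n .$$

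**Theorem 2.** Suppose that $\lambda^\star_{\min}\ge\sqrt{\rho(S)}+\epsilon\sigma\sqrt n+C_\epsilon B$ and $\lambda^\star_{\min}\ge C_\epsilon\mathcal E$. Fix a unit vector $a$. With probability $1-O(n^{-20})$, the invariant subspace of $\lambda_1,\dots,\lambda_r$ has a real basis $\bar U$ such that
$$M\bar U=\bar U\bar\Sigma,\qquad U^{\star\top}\bar U=I,\qquad\|\bar\Sigma-\Sigma^\star\|\lesssim\mathcal E .$$
On the same event,
$$\max_l\min_j|\lambda_l-\lambda_j^\star|\lesssim\mathcal E,\qquad\max_l\Big|a^\top\Big(u_l-\frac{M^\star u_l}{\lambda_l}\Big)\Big|\lesssim\frac{\mathcal E_a}{\lambda^\star_{\min}},\qquad\|a^\top(\bar U-U^\star)\|\lesssim\frac{\mathcal E_a+\mathcal E\|a^\top U^\star\|}{\lambda^\star_{\min}}.$$

Let $\kappa$ be the condition number of $\Sigma^\star$. The eigenvalue bound in [CCF] is $\max\{\sigma\sqrt{n\log n},B\log n\}\kappa r\sqrt{\mu/n}$. Cheng, Wei and Chen [CWC] obtain $\sigma\kappa r^2\sqrt{\mu\log n}$ for individual eigenvalues under an eigen-gap condition.

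If $\mu r\le n/\ell_n^2$, the second hypothesis of Theorem 2 follows from the first, and $\mathcal E\le\sigma\sqrt{r+\log n}+B\sqrt{\mu r/n}$. This is the $\sqrt r$ dependence asked for in [CCF]. For Gaussian noise, $\mu$ disappears altogether.

**Corollary 2.** Let $H_{ij}\sim\mathcal N(0,S_{ij})$ be independent with $S_{ij}\le\sigma^2$. If $\lambda^\star_{\min}\ge\sqrt{\rho(S)}+\epsilon\sigma\sqrt n$ and $r\le n/C_\epsilon$, then with probability $1-O(n^{-19})$,
$$\max_l\min_j|\lambda_l-\lambda_j^\star|\lesssim\sigma\sqrt{r+\log n},\qquad\|\bar U-U^\star\|_{2,\infty}\lesssim\frac{\sigma\sqrt{r+\log n}}{\lambda^\star_{\min}}.$$

The eigenvalue rate cannot be improved. Take $M^\star=\lambda^\star\mathrm{diag}(I_r,0)$ with i.i.d. noise in the upper $r\times r$ block only. The errors are then the eigenvalues of that block, the largest of which has order $\sigma\sqrt r$. For $r=1$, the confidence level forces the term $\sigma\sqrt{\log n}$.

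### 5.2 Proof of Theorem 2

**Proposition 2.** Let $A_1,A_2$ be fixed matrices with $n$ rows, at most $r$ columns and $\|A_i\|\le1$. Put $\alpha_i=\max\{\|A_i\|_{2,\infty},\sqrt{r/n}\}$. With $\vartheta$ as in Proposition 1 and with probability $1-O(n^{-20})$,
$$\|A_1^\top H^sA_2\|\lesssim\vartheta^{s-1}\big(\sigma\sqrt{r+\log n}+B\alpha_1\alpha_2\ell_n\big)\qquad\text{for all }s\ge1 .$$
The second term can be omitted if $B=8\sigma\sqrt{\log n}$ and $\mathbb Ee^{\theta H_{ij}}\le e^{\theta^2\sigma^2/2}$ for all $i,j,\theta$.

This is proved in Appendices C and D. Apply it with $\epsilon/4$ to $(U^\star,U^\star)$ and $(a,U^\star)$, and invoke Lemma 1 as before. The eigenvalue bound follows from the Bauer–Fike theorem, since $\Sigma^\star$ is diagonal. This proves Theorem 2.

For Corollary 2, truncate at $B=8\sigma\sqrt{\log n}$, which changes $H$ with probability $O(n^{-30})$. Since $B=o(\sigma\sqrt n)$, the same argument applies, now with the last sentence of Proposition 2 and $a=e_1,\dots,e_n$. ∎

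## 6 Discussion

Three questions remain open.

**The logarithm at large rank.** For $r>\log n$, the term involving $B$ carries $\log^cn$. We expect $\log n$ to suffice, but have not proved it.

**The critical window.** Our constants deteriorate as $\epsilon\to0$, so signals within $o(\sigma\sqrt n)$ of the threshold are not covered.

**Very sparse noise.** We do not identify the best constant in front of $B$ in (2).

## Appendix A. Proof of Lemma 1

Scale so that $\lambda^\star_{\min}=1$. If $\|\Sigma-\Sigma^\star\|\le\gamma$, then both $\|\Sigma^{-1}\|$ and $\|\Sigma^\star\Sigma^{-1}\|$ are at most $1/(1-\gamma)$. Therefore
$$\sum_{s\ge1}\vartheta^{s-1}\|\Sigma^\star\Sigma^{-s}\|\le\frac1{1-\gamma-\vartheta}\le\frac1{2\gamma}.$$
So the continuous map $\Sigma\mapsto\Sigma^\star+\sum_{s\ge1}U^{\star\top}H^sU^\star\Sigma^\star\Sigma^{-s}$ sends this ball of real matrices into itself. Brouwer's theorem gives a fixed point $\bar\Sigma$, and $\|\bar\Sigma-\Sigma^\star\|\le\mathcal E/(2\gamma)$. Define
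$$\bar U=\sum_{s\ge0}H^sU^\star\Sigma^\star\bar\Sigma^{-s-1}.$$
The series converges because $\rho(H)<1-\gamma$. The fixed-point equation says that $U^{\star\top}\bar U=I$. Hence $\bar U\bar\Sigma=U^\star\Sigma^\star+H\bar U=M\bar U$.

Next, let $|z|=1-2\gamma$ and $\theta\in[0,1]$, and suppose that $(M^\star+\theta H)w=zw$ with $w\neq0$. Put $y=U^{\star\top}w$. Then $w=(z-\theta H)^{-1}U^\star\Sigma^\star y$, so $y\ne0$ and
$$(z-\Sigma^\star)y=\sum_{s\ge1}(\theta/z)^sU^{\star\top}H^sU^\star\Sigma^\star y .$$
The left side has norm at least $2\gamma\|\Sigma^\star y\|$. The right side has norm at most $\mathcal E\|\Sigma^\star y\|/(|z|-\vartheta)\le\gamma\|\Sigma^\star y\|$, a contradiction. By continuity in $\theta$, exactly $r$ eigenvalues of $M$ lie outside this circle. They are those of $\bar\Sigma$, whose eigenvalues have modulus at least $1-\gamma$.

Finally, the series for $\bar U$ gives $\|a^\top(\bar U-U^\star\Sigma^\star\bar\Sigma^{-1})\|\le\mathcal E_a/\gamma$, and we also have $\|\Sigma^\star\bar\Sigma^{-1}-I\|\le\mathcal E/\gamma$. These imply the last bound of the lemma. For the other one, write $u_l=\bar Uy$. Then $y=U^{\star\top}u_l$ and $\bar\Sigma y=\lambda_ly$, so
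$$u_l-M^\star u_l/\lambda_l=(\bar U-U^\star\Sigma^\star\bar\Sigma^{-1})y.\qquad∎$$

## Appendix B. Proof of Lemma 2

Constants $C$ depend on $(\epsilon,K)$. Put $Q=250K$ and take $C_0\ge2Q$. By (4), $n\sigma^2\le\epsilon^{-2}$ and $QB\le1/2$. Since $y+2\le Qe^{y/Q}$ for $y\ge0$,
$$(y+2)^z\le Q^zn^{y/50}\qquad(y\ge0,\ 0\le z\le5K\log n).\tag{5}$$

### B.1 Powers of the variance matrix

We claim that
$$(S^l)_{ij}\le C\sigma^2\qquad\text{for all }l\ge1.\tag{6}$$
We use a classical Schur-form argument. Let $P$ be the entrywise modulus of the strictly upper triangular part of a Schur form of $S$, and let $\nu_i$ be its row norms. Then $\|P\|_F\le n\sigma^2$. Iterating $|(Py)_i|^2\le\nu_i^2\sum_{i'>i}|y_{i'}|^2$ gives
$$\|P^j\|^2\le\sum_{i_1<\dots<i_j}\nu_{i_1}^2\cdots\nu_{i_j}^2\le\frac{(n\sigma^2)^{2j}}{j!}\le e^{\epsilon^{-4}}(\epsilon^2n\sigma^2)^{2j}.$$
Hence $\|S^l\|\le\|(\rho(S)I+P)^l\|\le C(\rho(S)+\epsilon^2n\sigma^2)^l\le C$. For $l\ge2$, we conclude that $(S^l)_{ij}\le n\sigma^4\|S^{l-2}\|\le C\sigma^2$. The case $l=1$ is immediate.

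### B.2 Graphical tools

Expand $(a^\top H^sb)^k$ as a sum over $k$ walks of length $s$. As in [CCF], the *type* $\pi$ of a term is the partition of its $L=sk$ steps according to the entry of $H$ they use. A type with a singleton block contributes zero, so we consider only types without singletons.

The *graph* of $\pi$ is obtained from $k$ disjoint directed paths by gluing the steps in each block, tail to tail and head to head. No other identifications are made. We use the following notation.

- $V$ and $E$ are the numbers of vertices and edges, and $g$ is the cycle rank.
- $x=L-2E\ge0$ is the sum over edges of (multiplicity $-\,2$).
- $p_v$ and $q_v$ are the numbers of walks that start and end at $v$.
- A vertex is a *terminal* if $p_v+q_v\ge1$, and $T$ is the number of terminals.

Since $\mathbb E|H_{ij}|^m\le S_{ij}B^{m-2}$ for $m\ge2$,
$$\mathbb E(a^\top H^sb)^k\le\sum_\pi w(\pi),\qquad w(\pi)=B^x\sum_\varphi\prod_{\text{edges }(u,v)}S_{\varphi(u)\varphi(v)}\prod_v|a_{\varphi(v)}|^{p_v}|b_{\varphi(v)}|^{q_v}.$$
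Here $\varphi$ ranges over all maps from the vertices to $[n]$, so $w$ is multiplicative over connected components.

**The kernel.** Suppress all non-terminals of in-degree and out-degree one. The remaining non-terminals have degree at least three. By counting degrees, the resulting *kernel* has $V'\le2T+2g$ vertices and $E'\le2T+3g$ edges. Summing over the labels of suppressed vertices produces an entry of a power of $S$ for each kernel edge. For a connected type, $E'-V'=g-1$, so (6) and $n\sigma^2\le C$ give
$$w(\pi)\le C^{T+g}B^x\sigma^{2(g-1)}\prod_{v\text{ terminal}}\phi_v,\qquad\phi_v=\sigma^2\sum_i|a_i|^{p_v}|b_i|^{q_v}.\tag{7}$$

**Routing the walks.** Fix the graph, a spanning forest that omits $h$ edges, and the two endpoints of each walk. The number of compatible types is at most
$$(h+2)^{k+2h+x}.\tag{8}$$
Indeed, a directed walk within a forest cannot backtrack, so it is determined by its endpoints. It therefore suffices to list the omitted edges that each walk uses, with $k$ separators. These edges are used at most $2h+x$ times in total, and we pad the list with blanks.

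Now specify the endpoints and length of each kernel edge, choose the endpoints of the walks among the terminals, and apply (8) with $h=g$. The number of types with given $(T,g,x)$ is at most
$$(2L)^{c(T+g)}(T+g+2)^{3k}(g+2)^x.\tag{9}$$

**Two bounds on $x$.** Let $T_2$ count the vertices with $p_v+q_v\ge2$, and let $j$ count the distinct first edges of the walks. Then
$$x\ge k-2j,\qquad x\ge k-T_2.\tag{10}$$
The first bound holds because the $j$ first edges have total multiplicity at least $k$.

For the second, let $d_v$ be the total degree of $v$, and let $z_v$ be the number of visits to $v$ in the interior of a walk. Then $x=k+\sum_v(z_v-d_v)$. Each interior visit links two half-edges at $v$. These links connect all $d_v$ half-edges, because $v$ arises only from gluing steps. Thus $z_v\ge d_v-1$. Also $2z_v+p_v+q_v\ge2d_v$, so $z_v\ge d_v$ whenever $p_v+q_v\le1$. This proves (10).

The inequality $z_v\ge d_v-1$ also shows that a vertex with no incoming edge has exactly one outgoing edge.

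### B.3 Proof of part (a)

Start from $\alpha=\|a\|_\infty$ and $\beta=\|b\|_\infty$. If necessary, enlarge them within $(0,1]$ so that
$$\eta:=B\alpha\beta=\max\{B\|a\|_\infty\|b\|_\infty,\ \sigma/\sqrt k\}.$$
This is possible because $\sigma\le B$. By transposition, assume $\alpha\ge\beta$. Put $\omega=\sigma/(\alpha\beta)\le B\sqrt k$.

Consider a connected type on $m\le k$ walks. The bounds (7), (8) and (10) apply with $m$ in place of $k$, and now $L=sm$. Let $J$ be the number of vertices at which some walk starts. Define
$$h=g+J-1,\qquad\delta=(m-x)_+,\qquad N=(x-m)_+ .$$
By (10), $\delta\le\min\{2j,T_2\}$. If $h=0$, the graph is a tree with a single starting vertex, which has no incoming edge. In that case $j=1$ and $\delta\le2$.

**Step 1: the weight.** Write $\phi_v=\alpha^{p_v}\beta^{q_v}\psi_v$. For large $n$,
$$\sigma/\alpha\le\sqrt{\sigma\omega}\le\sigma^{1/2}k^{1/4}=o(n^{-1/5}),\qquad\sigma/\beta\le\min\{\epsilon^{-1},\omega\}.$$
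Using $\|a\|_2=\|b\|_2=1$ and the Cauchy–Schwarz inequality, we get:

| $(p_v,q_v)$ | bound on $\psi_v$ |
|---|---|
| $(1,0)$ | $C\sigma/\alpha\le n^{-1/5}$ |
| $(0,1)$ | $C\sigma/\beta\le C$ |
| $p_v\ge1,\ p_v+q_v\ge2$ | $\sigma^2/(\alpha\beta)=\sigma\omega\le n^{-1/5}\min\{1,\omega\}$ |
| $p_v=0,\ q_v\ge2$ | $\sigma^2/\beta^2\le C\min\{1,\omega\}$ |

If $g\ge1$, the table gives $\sigma^{2(g-1)}\prod\psi_v\le C^Tn^{-h/5}\omega^\delta$.

If $g=0$, the graph has a source with $p_v\ge2$ and a different sink with $q_v\ge2$. Their two factors multiply to at most $\sigma^4/(\alpha\beta)^2=\sigma^2\omega^2$. Applying the table to the other terminals gives $\sigma^{-2}\prod\psi_v\le C^Tn^{-h/5}\omega^{\max\{\delta,2\}}$.

In both cases, use $x=m-\delta+N$, $\omega\le B\sqrt k$ and $B\le1$ in (7) to obtain
$$w(\pi)\le C^{m+h}\,\eta^m\,B^N\,n^{-h/5}\,k^{\max\{\delta,2\}/2}.\tag{11}$$

**Step 2: the count.** Choose a breadth-first directed forest rooted at the $J$ starting vertices. It has depth at most $s$ and omits exactly $h$ edges. Each leaf is the end of a walk or the tail of an omitted edge.

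Build the forest from its roots by inserting first the $m$ ends and then the $h$ tails. An insertion is specified by the last vertex already present on its path from the root, and by the number of new edges, which lies in $\{0,\dots,s\}$.

At least $j-h$ forest edges leave a root, and each is created by a different insertion attached at a root. Hence at least $j-2h\ge\delta/2-2h$ of the $m$ ends attach at a root. Such an end has at most $h+1$ choices of attachment, while any other end has at most $L$. The ends therefore account for at most
$$[2(s+1)(h+1)]^mL^{m-\delta/2+2h}$$
choices. Each omitted edge, including its head, accounts for at most $(2L)^3$. There are at most $(h+1)^{m+1}$ choices for $J$ and the starts of the walks.

Together with (8), the number of connected types with given $(h,x)$ is at most
$$(4s^2)^m\,m^{m-\delta/2}\,(2L)^{8h}\,(h+2)^{4m+N}.\tag{12}$$

**Step 3: summation.** By (5), the last factor in (12) is at most $Q^{4m+N}n^{h/50}$. We also have
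$$k^{\max\{\delta,2\}/2}m^{-\delta/2}\le k\,Q^mn^{h/50}.$$
For $h=0$, this holds because $\delta\le2$. For $h\ge1$, it follows from $(k/m)^m\le Q^me^{k/Q}$.

Let $\kappa_m$ be the total weight of the connected types on $m$ walks. Multiplying (11) and (12) gives
$$\kappa_m\le k\,m^m(Cs^2\eta)^m\sum_{x\ge0}(QB)^{(x-m)_+}\sum_{h\ge0}\big(C(2L)^8n^{-4/25}\big)^h\le k\,m!\,(C_1s^2\eta)^m .$$
A general type splits the $k$ walks into connected groups. By the exponential formula with $\theta=(2C_1s^2\eta)^{-1}$,
$$\sum_\pi w(\pi)\le k!\,\theta^{-k}\exp\Big(\sum_{m=1}^k\frac{\kappa_m\theta^m}{m!}\Big)\le(2eC_1s^2k\eta)^k .$$
This proves (a). ∎

### B.4 Proof of parts (b) and (c)

**Part (b).** We always have $\phi_v\le C\sigma$, and $\phi_v\le\sigma^2$ if $p_v+q_v\ge2$. In (7), a tree component thus contributes the power $\sigma^T$, because it has a source and a sink. Any other component contributes $\sigma^{2g-2+T}$. Both exponents are at least $(T+g)/2$.

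For a general type, put $y=T+g$. We get $w(\pi)\le n^{-y/5}B^x$, and $x\ge k-y$ by (10). Let $B'=\max\{B,n^{-1/20}\}$. By (9) and (5),
$$\sum_\pi w(\pi)\le\sum_{T,g}(2L)^{cy}Q^{3k}n^{y/50-y/5}\sum_{x\ge k-y}(QB')^x\le2(Q^4B')^k\sum_{T,g}\big((2L)^cn^{-13/100}\big)^y\le(CB')^k .$$

**Part (c).** We use $\|H^s\|^k\le\mathrm{tr}(H^sH^{s\top})^{k/2}$. The trace is a sum over $k$ walks in which cyclically consecutive walks alternately share their ends and their starts. Include these identifications in the graph. It is then connected, with $T\le k$, and the count (9) still applies. By (6), each type has weight at most
$$B^x(C/n)^{E'}n^{V'}\le C^{k+g}B^xn^{1-g}.$$
Summing with (9) and (5) gives $n(\log n)^{ck}$, which is the first claim.

For the second claim we use the Füredi–Komlós bound [AGZ, Lemma 2.1.23]. Up to relabeling, there are at most $2^ll^{3(l-2v+2)}$ closed walks of length $l$ with $v$ vertices that traverse each of their undirected edges at least twice. (When $l=2v-2$, the count is a Catalan number.)

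Ignoring directions, our $k$ walks form one closed walk on the kernel, of length at most $2E'+x$. Subdivide each kernel edge into three edges to get a simple graph. The resulting walk has $v=3E'-g+1$ vertices and length $l\le\min\{6E'+3x,\,3L\}$. Hence $l-2v+2\le3x+2g$.

The type is recovered from this walk together with the direction and length of each kernel edge, and each such length is at most $s$. So there are at most $(Cs)^{2k}(CL)^{9(g+x)}$ types with given $(g,x)$. If $B\le\log^{-10}n$, their total weight is at most $n(Cs)^{2k}$. ∎

## Appendix C. A matrix-valued moment bound

In the setting of Lemma 2, with a larger $C_0$, we prove that
$$\|A_1^\top H^sA_2\|_{L^k}\le C(sn^{1/k})^c\big(\sigma\sqrt{r+\log n}+B\alpha_1\alpha_2\log^cn\big).\tag{13}$$
Let $H'$ and $Z$ be independent copies of $H$, and put $W=H-H'$. For a position $e=(i,j)$, let $Z^{e\to\zeta}$ denote $Z$ with that entry replaced by $\zeta$.

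### C.1 Two tools

The first is a resampling inequality for polynomials, in the spirit of the Maurey–Pisier inequality and its discrete counterpart [IvHV].

**Lemma 3.** Let $F$ be a matrix-valued polynomial of degree at most $d$, where $d\ge1$. For $q\ge1$,
$$\|F(H)-\mathbb EF(H)\|_{L^q}\le2\log(4d^2)\,\|D\|_{L^q},\qquad D=\sum_e\big[F(Z^{e\to H_e})-F(Z^{e\to H'_e})\big].$$

*Proof.* Let $\chi_e$ be independent Bernoulli$(\tau)$ variables. Form $Y$ from $H$ by resampling the entries with $\chi_e=1$. Then $\Phi(\tau)=\mathbb E[F(Y)\mid H]$ is an $L^q$-valued polynomial in $\tau$ of degree at most $d$, with $\Phi(0)=F(H)$ and $\Phi(1)=\mathbb EF(H)$. Differentiating gives
$$-\Phi'(\tau)=\frac1\tau\,\mathbb E\Big[\sum_e\chi_e\big(F(Y^{e\to H_e})-F(Y^{e\to H'_e})\big)\ \Big|\ H\Big],$$
where we inserted $\chi_e/\tau$ because the difference does not depend on $\chi_e$.

Given $\chi$, the inner sum has the law of a subsum of $D$. The summands of $D$ are independent and centered given $Z$. Jensen's inequality therefore gives $\|\Phi'(\tau)\|_{L^q}\le\|D\|_{L^q}/\tau$.

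Put $m=\sup_{\tau\in[0,1]}\|\Phi(\tau)-\Phi(1)\|_{L^q}$. Markov's inequality for polynomials, applied to linear functionals of $\Phi$, gives $\|\Phi'(\tau)\|_{L^q}\le2d^2m$. Integrate this bound on $[0,1/(4d^2)]$ and the previous one on the rest of $[0,1]$. We obtain $m\le m/2+\log(4d^2)\|D\|_{L^q}$. ∎

**Lemma 4.** For fixed $X,Y$ with $n$ rows and at most $r$ columns, and for $q\le C\log n$,
$$\|X^\top WY\|_{L^q}\le C\big(\sigma\sqrt{r+\log n}\,\|X\|\|Y\|+B\|X\|_{2,\infty}\|Y\|_{2,\infty}\log^2n\big).$$

*Proof.* We use [BvH, Corollary 2.7]. Let $\mathcal X$ be a sum of independent centered self-adjoint $d\times d$ matrices, each of norm at most $R$. Let $\mathcal G$ be the centered Gaussian matrix with the same covariance. With probability at least $1-de^{-t}$,
$$\|\mathcal X\|\le\mathbb E\|\mathcal G\|+c\big(\sigma_*t^{1/2}+R^{1/3}\|\mathbb E\mathcal X^2\|^{1/3}t^{2/3}+Rt\big),$$
where $\sigma_*^2$ is the supremum of $\mathbb E|\langle y,\mathcal Xy'\rangle|^2$ over unit vectors.

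Apply this to the self-adjoint dilation of $X^\top WY$. Here $d\le2r$, $\sigma_*\le c\sigma\|X\|\|Y\|$ and $R\le2B\|X\|_{2,\infty}\|Y\|_{2,\infty}$. Moreover $\|\mathbb E\mathcal X^2\|\le d\sigma_*^2$, and a net argument gives $\mathbb E\|\mathcal G\|\le c\sigma_*\sqrt d$. By Young's inequality, the right side is at most $c(\sigma_*\sqrt{d+t}+Rt^2)$ for $t\ge1$. Integrating the tail finishes the proof. ∎

### C.2 Proof of (13)

Write $x\preceq y$ for $x\le C(sn^{1/k})^cy$. Let $\mathsf L$ denote a universal power of $\log n$, which may grow from line to line. We use Hölder's inequality a bounded number of times, so every moment order $q$ is a bounded multiple of $k$. We invoke Lemma 2 with a correspondingly larger $K$. Taking a maximum over $0\le l\le s$ and over matrix positions costs a factor $\preceq1$.

**Step 1: preliminary bounds.** Let $(A,\alpha)$ be either $(A_1,\alpha_1)$ or $(A_2,\alpha_2)$. Set
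$$\mathsf N=\max_{l\le s}\|Z^l\|,\qquad\mathsf R=\max_{l\le s}\|Z^lA\|_{2,\infty},\qquad\mathsf G=\max_{l\le s}\|Z^lA\|.$$
All bounds on these quantities also hold with $Z^\top$ in place of $Z$. By Lemma 2(c), $\|\mathsf N\|_{L^q}\preceq\mathsf L$.

Let $\xi$ be an independent vector of random signs. Then $\|e_i^\top Z^lA\|^q\le\mathbb E_\xi|e_i^\top Z^lA\xi|^q$. We have $\|A\xi\|_2\le\sqrt r$, and $\|A\xi\|_\infty$ has $L^q$ norm at most $n^{1/q}\sqrt q\,\alpha$. Since $\sigma\sqrt r\le C\alpha$, Lemma 2(a) gives $\|\mathsf R\|_{L^q}\preceq\alpha\mathsf L$.

**Step 2: changing one entry.** Fix $e=(i,j)$ and abbreviate $Z_\zeta=Z^{e\to\zeta}$. Telescoping gives
$$Z_\zeta^l-Z_{\zeta'}^l=(\zeta-\zeta')\sum_{w<l}Z_\zeta^we_ie_j^\top Z_{\zeta'}^{l-1-w},\qquad Z_\zeta^we_i=Z^we_i+(\zeta-Z_e)\sum_{u<w}(Z_\zeta^{w-1-u})_{ji}\,Z^ue_i ,$$
with a similar formula for $e_j^\top Z_{\zeta'}^w$. Hence, for $\zeta,\zeta'\in\{H_e,H'_e,Z_e\}$ and $l\le s$,
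$$Z_\zeta^l-Z_{\zeta'}^l=(\zeta-\zeta')\sum_{u+v<l}\Gamma_{uv}\,Z^ue_ie_j^\top Z^v,\qquad|\Gamma_{uv}|\le\Gamma:=s(1+2B\mathsf E)^2.\tag{14}$$
Here $\mathsf E$ is the maximum of $|(Z_\zeta^w)_{ji}|$ over all $e=(i,j)$, $w<s$ and $\zeta\in\{H_e,H'_e\}$. Each such $Z_\zeta$ has the law of $H$. So Lemma 2(b) gives $\|\Gamma\|_{L^q}\preceq1$.

We will combine (14) with the following observation. Suppose that the summands in Lemma 3 have the form $W_e\sum_\nu\Gamma_{e,\nu}P_{e,\nu}$, where the matrices $P_{e,\nu}$ depend only on $Z$ and $|\Gamma_{e,\nu}|\le\Gamma_\nu$. Given $Z$, these summands are independent and symmetric, so we may insert independent random signs. Apply the contraction principle to the signs, and then Hölder's inequality, to get
$$\|D\|_{L^q}\le\sum_\nu\|\Gamma_\nu\|_{L^{2q}}\Big\|\sum_eW_eP_{e,\nu}\Big\|_{L^{2q}}.\tag{15}$$

**Step 3: the bound on $\mathsf G$.** We claim that
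$$\|\mathsf G^2\|_{L^q}\preceq1+B\alpha\mathsf L.\tag{16}$$
If $B\le\log^{-10}n$, Lemma 2(c) already gives $\|\mathsf G^2\|_{L^q}\preceq1$. Otherwise it suffices to prove the bound $1+\alpha\mathsf L$.

Apply Lemma 3 to $F(H)=(H^lA)^\top H^lA$, for $1\le l\le s$. For a unit vector $y$, Lemma 2(a) with $a=\xi/\sqrt n$ gives
$$\mathbb E\|H^lAy\|^2=\mathbb E(\xi^\top H^lAy)^2\le Cl^4(n\sigma^2+B^2).$$
Thus $\|\mathbb EF\|\preceq1$.

Put $Y=Z^lA$ and $Y_\zeta=Z_\zeta^lA$. Then
$$F(Z_\zeta)-F(Z_{\zeta'})=Y_\zeta^\top(Y_\zeta-Y_{\zeta'})+(Y_\zeta-Y_{\zeta'})^\top Y_{\zeta'}.$$
Write $Y_\zeta=Y+(Y_\zeta-Y)$, do the same for $Y_{\zeta'}$, and expand every difference by (14). Up to transposition, (15) leaves $O(s^4)$ sums of two kinds.

- The first kind is $Y^\top Z^uWZ^vA$, with coefficient bound $\Gamma$. By Lemma 4, its conditional $L^{2q}$ norm given $Z$ is at most $C(\sigma\sqrt{r+\log n}\,\mathsf N^3+B\mathsf N^2\mathsf R\log^2n)$.
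- The second kind is $\sum_{i,j}W_{ij}(Z^{v'}A)^\top e_je_j^\top Z^vA$. Its coefficient contains the scalar $(Z^{u'\top}Z^u)_{ii}$ and is bounded by $2B\Gamma^2\mathsf N^2$. Given $Z$, the summands have norm at most $2B\mathsf R^2$, and the matrix variance is at most $2n\sigma^2\mathsf R^2\mathsf N^2$. The matrix Bernstein inequality [Tro] bounds its conditional $L^{2q}$ norm by $C\mathsf R\mathsf N\log n$.

By Step 1, both kinds contribute $\preceq\alpha\mathsf L$. This proves (16).

**Step 4: conclusion.** Now take $F(H)=A_1^\top H^sA_2$. Lemma 2(a) with $k=2$ gives $\|\mathbb EF\|\preceq\sigma+B\alpha_1\alpha_2$. By Lemma 3, (14) and (15),
$$\|F-\mathbb EF\|_{L^k}\preceq\max_{u+v<s}\|A_1^\top Z^uWZ^vA_2\|_{L^{2k}}.$$
Apply Lemma 4 given $Z$, followed by Step 1 and (16). The right side is then
$$\preceq\sigma\sqrt{r+\log n}\,\big(1+B(\alpha_1+\alpha_2)\mathsf L\big)+B\alpha_1\alpha_2\mathsf L .$$
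Since $\sigma\sqrt r\le C\min\{\alpha_1,\alpha_2\}$, this proves (13).

In the sub-Gaussian case of Proposition 2, a net argument gives Lemma 4 without its second term. Also $B\le\log^{-10}n$ under (4), so $\|\mathsf G^2\|_{L^q}\preceq1$. Finally, $\|\mathbb EF\|\preceq\sigma+B\preceq\sigma\sqrt{\log n}$. Hence (13) holds without its second term. ∎

## Appendix D. Proof of Propositions 1 and 2

The case $\sigma=0$ is trivial. Replacing $\sigma$ by $\min\{\sigma,B\}$ only strengthens the claims, so assume $0<\sigma\le B$. Choose $K$ to be a large multiple of $1/\epsilon$, and rescale so that (4) holds. Put $s_0=\lceil20\epsilon^{-1}\log n\rceil$.

**Large powers.** Lemma 2(b) with $k=2$ gives $\mathbb E\|H^s\|_F^2\le Cn^2$ for $s<2s_0$. By Markov's inequality, with probability $1-O(n^{-30})$,
$$\|H^s\|\le e^{\epsilon s}/n\qquad\text{for }s_0\le s<2s_0 .$$
Submultiplicativity extends this to every $s\ge s_0$, and so $\rho(H)\le e^\epsilon$. By (4), $1/n\lesssim\sigma+B/n$. Since $\|a\|_\infty\|b\|_\infty$ and $\alpha_1\alpha_2$ are at least $1/n$, this covers all $s\ge s_0$ in both propositions.

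**Small powers.** For $s<s_0$, take $k=2\lceil t/(\epsilon s)\rceil$. Then $k\le4t/\epsilon$, $sk\le K\log n$ and $\epsilon sk\ge t+\epsilon s$. For any random matrix $X_s$,
$$\mathbb P\big(\|X_s\|>\epsilon^{-1/2}e^{\epsilon s}\|X_s\|_{L^k}\big)\le\epsilon\,e^{-t-\epsilon s}.$$
These probabilities sum to at most $e^{-t}$. Taking $X_s=a^\top H^sb$ and using Lemma 2(a) and (b) gives the bound of Proposition 1, with $e^{2\epsilon}$ in place of $\vartheta$.

For Proposition 2, take $X_s=A_1^\top H^sA_2$ and $t=\max\{30,c\}\log n$, with $c$ from (13). Then $(sn^{1/k})^c\le Ce^{2\epsilon s}$. This gives the bound with $\log^cn$ in place of $\ell_n$, and also the sub-Gaussian bound, with $e^{3\epsilon}$ in place of $\vartheta$.

Since $\sqrt{\rho(S)}\le\sigma\sqrt n$, equation (4) implies $e^{3\epsilon}\le\sqrt{\rho(S)}+c\epsilon\sigma\sqrt n+cC_0B$. Replacing $\epsilon$ by $\epsilon/c$ yields the stated $\vartheta$.

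It remains to obtain $\ell_n=\log n$ when $r\le\log n$. Apply Proposition 1 with $t=30\log n$ to the vectors $A_1y_1$ and $A_2y_2$, where $y_1,y_2$ range over $1/4$-nets of the unit spheres. We have $\|A_iy_i\|_2\le1$ and $\|A_iy_i\|_\infty\le\alpha_i$, and there are at most $81^r\le n^5$ pairs. A union bound completes the proof. ∎
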